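# Exact Integrable Interpolation of Regular Tori in Strongly Perturbed Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Integrable approximations of regular regions are usually obtained by fitting canonical transformations to invariant tori. The iterative method of Löbner, Löck, Bäcker, and Ketzmerick does this for strong perturbations, but it stops at a finite error and has no convergence guarantee. We show that the error on the tori can be removed. For a compact family of smooth Diophantine tori, which may be a Cantor set of positive measure, we construct an integrable Hamiltonian with a single action-angle chart that agrees with the given system to infinite order on every torus. No small parameter is needed. The result holds for every island of a 2D map, for the graph-like tori of every convex Hamiltonian with two degrees of freedom, and in any dimension under an explicit geometric condition. A fixed number of linear fits approximates the transformation, with an error that falls like any prescribed power of the Fourier order. From six degrees of freedom on, some condition is unavoidable.

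## I. Introduction

In a typical Hamiltonian system, invariant tori fill only part of phase space. They are interrupted by resonance chains and bordered by chaotic motion [1]. It is often desirable to replace such a regular region by an integrable system $H_{\rm reg}$ which has the same tori and continues them smoothly through the gaps. An important example is the prediction of regular-to-chaotic tunneling rates, where $H_{\rm reg}$ supplies the basis states [2].

Close to integrability this problem is solved. Pöschel [3] and Chierchia and Gallavotti [4] showed that the KAM tori of a sufficiently small perturbation are tori of one smooth integrable system; see also Refs. [5,6]. For strong perturbations one relies on numerical fits. These include torus construction [7], the iterative canonical transformation method of Löbner et al. [8], its extension to a resonance chain [9], and symplectic neural networks [10]. In Ref. [8] the cost function saturates at a nonzero value, and a larger Fourier basis requires stronger damping and more steps. To our knowledge it has not been established whether, far from integrability, a transformation with zero cost on a whole Cantor family of tori exists, or whether a fit can be made to converge to it.

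The difficulty is global. A normal form exists near each Diophantine torus. These local pieces have to be joined across wide chaotic gaps by Lagrangian tori which never intersect one another.

In this paper we carry out this joining without a smallness assumption. Theorem 1 gives an $H_{\rm reg}$ which reproduces the shape of the tori, the motion on them, and all transverse derivatives of the dynamics. Theorem 2 gives a variant of the iteration of Ref. [8] whose cost provably tends to zero, with a number of steps that is independent of the basis size. All results are analytical, and no numerical experiments are reported.

Section II states the results and develops the method in arbitrary dimension. Section III applies it to 2D maps and billiards. Section IV treats convex Hamiltonians with two degrees of freedom by means of an elliptic equation. Section V exhibits an obstruction in high dimensions and discusses earlier work, and Sec. VI concludes.

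## II. Interpolation method

Let $(q,p)\in\mathbb T^f\times D$ be the angles and actions of a rough initial integrable approximation, as provided by the transformation $T_0$ of Ref. [8]. Here $\mathbb T^f=\mathbb R^f/2\pi\mathbb Z^f$, and $D\subset\mathbb R^f$ is open and convex. Around an elliptic fixed point one can take symplectic polar coordinates, with $D$ the positive orthant. For a particle on a torus one takes position and momentum, with $D=\mathbb R^f$.

The system is either a Hamiltonian $H(q,p)$ or an exact symplectic map $M:(q,p)\mapsto(Q,P)$,
$$P\cdot dQ-p\cdot dq=dW, \tag{1}$$
with $Q-q$, $P$, and $W$ periodic in $q$. It is assumed to be smooth, meaning $C^\infty$, near the tori under consideration.

A *regular torus* is an invariant graph
$$p=p_J(q)=J+\nabla u_J(q) \tag{2}$$
with smooth periodic $u_J$, on which a smooth diffeomorphism $\phi=\phi_J(q)$ turns the motion into a rotation with frequency $\omega_J$. We require $\phi_J(q)-q$ to be periodic, and we normalize it and $u_J$ to zero mean. The frequency is Diophantine,
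$$|\nu\cdot\omega_J-2\pi l|\ge\gamma|\nu|^{-\tau},\qquad \nu\in\mathbb Z^f\setminus\{0\}, \tag{3}$$
with $l=0$ for flows and all $l\in\mathbb Z$ for maps.

The vector $J$ is the action, and it labels the torus uniquely. Indeed, two graphs with the same $J$ meet where the difference of their functions $u$ has a critical point. Two regular tori that meet coincide, because orbits are dense on them.

A *regular family* is a set of regular tori with common constants $\gamma,\tau$ whose triples $(J,u_J,\phi_J)$ form a compact set in the $C^\infty$ topology. Its actions form a compact set $\mathcal J$. The functions $u_J$, $\phi_J$, and $\phi_J^{-1}$ then depend continuously on $J\in\mathcal J$, together with all their $q$-derivatives. No differentiability in $J$ is assumed.

Compactness costs arbitrarily little volume. Let $Z$ be the union of all regular tori in a compact region. Each point of $Z$ is the base point of exactly one parametrization of its torus by a shifted angle $\phi_J+\text{const}$. These parametrizations form a Borel subset of a complete separable metric space, and the map to the base point is continuous and injective. The volume on $Z$ therefore defines a finite Borel measure on them, which is approximated from inside by compact sets [11]. Hence, for every $\varepsilon>0$, one regular family covers $Z$ up to volume $\varepsilon$.

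We call a smooth function *flat* if it vanishes with all derivatives on $\mathbb T^f\times\mathcal J$. We fix a compact convex set $\mathcal K\subset D$ whose interior contains all momenta $p_J(q)$ of the family.

**Theorem 1.** *Let a regular family satisfy one of the following conditions.*

*(a) The dimension $f$ is arbitrary. For all $q$ and all $J\ne J'$ in $\mathcal J$, the vector $p_J(q)-p_{J'}(q)$ is not a negative multiple of $J-J'$. For all $q$ and $J\in\mathcal J$, the matrix $\partial\phi_J/\partial q$ has no negative real eigenvalue.*

*(b) The system is a flow with $f=2$, and $H$ is smooth near $\mathbb T^2\times\mathcal K$. On this set $\xi\cdot H_{pp}\xi>0$ for all $\xi\neq0$ with $\xi\cdot H_p=0$.*

*Then there are a smooth function $h(J)$ and a Hamiltonian flow $\Psi_s$, $0\le s\le1$, generated by a smooth $s$-dependent Hamiltonian supported in $\mathbb T^f\times\mathcal K$, such that $T=\Psi_1$ satisfies*
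$$T(\phi_J(q),J)=(q,p_J(q)),\qquad J\in\mathcal J. \tag{4}$$
*Moreover,*
$$H\circ T(\phi,J)-h(J)\quad\text{or}\quad T^{-1}\circ M\circ T(\phi,J)-\big(\phi+\nabla h(J),J\big) \tag{5}$$
*is flat, for flows or maps respectively.*

Writing $(\phi,J)=T^{-1}(q,p)$, we obtain the integrable Hamiltonian
$$H_{\rm reg}(q,p)=h\big(J(q,p)\big) \tag{6}$$
on all of $\mathbb T^f\times D$. Every orbit on the family is, for all times, an orbit of $H_{\rm reg}$ or of its time-one map. Near the family the error decreases faster than any power of the distance. Since $T$ is the identity outside $\mathbb T^f\times\mathcal K$, an $H_{\rm reg}$ built in polar coordinates is also smooth at the center of the island.

Condition (a) only forbids a complete reversal. The angle between $p_J-p_{J'}$ and $J-J'$, which is small in a near-integrable system, may take any value below $\pi$. Condition (b) places no restriction on the relative position of the tori, and it holds whenever $H_{pp}$ is positive definite.

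### A. Action representation

We first construct $h$, together with a generating function that is valid near the tori. For $S(q)=J\cdot q+u(q)$ with periodic $u$, define the periodic function
$$\mathcal H[S](q)=\begin{cases}H(q,\nabla S(q))&\text{for flows},\\ S(Q)-S(q)-W&\text{for maps},\end{cases} \tag{7}$$
where $Q$ and $W$ are evaluated at $(q,\nabla S(q))$. The equation $\mathcal H[S]=\text{const}$ is the Hamilton–Jacobi equation.

**Lemma 1.** *For every regular family there are smooth functions $h(J)$ and $S(q,J)=J\cdot q+u(q,J)$, with $u$ periodic and of zero mean in $q$, such that*
$$e(q,J)=\mathcal H[S(\cdot,J)](q)-h(J) \tag{8}$$
*is flat. For $J\in\mathcal J$ they satisfy*
$$\partial_qS=p_J(q),\qquad \partial_JS=\phi_J(q),\qquad \nabla h=\omega_J. \tag{9}$$

The proof is given in App. B. It uses neither (a) nor (b), and it needs no twist condition.

Suppose that a canonical transformation $T$ is generated near $\mathbb T^f\times\mathcal J$ by such an $S$, through $p=\partial_qS$ and $\phi=\partial_JS$. Then Eq. (9) gives Eq. (4). For flows, the flatness of $e$ is the statement (5).

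For maps, regard $Q$ and $P$ as functions of $(q,J)$. Equation (1) gives
$$de=\big[\partial_qS(Q,J)-P\big]\cdot dQ+\big[\partial_JS(Q,J)-\partial_JS(q,J)-\nabla h\big]\cdot dJ. \tag{10}$$
Near the tori $(Q,J)$ are coordinates, so both brackets are flat. Up to flat terms, the first says that $M$ preserves $J$, and the second that it advances $\phi$ by $\nabla h$. This is again the statement (5).

These conclusions remain true if a flat function is added to $S$. To prove Theorem 1 it thus remains to make $T$ global. The function $S$ itself does not achieve this, since the graphs of $\partial_qS$ may cross in the gaps of $\mathcal J$.

### B. Phase-space representation

#### 1. Path of canonical transformations

We now prove Theorem 1 under condition (a), using the path method of Moser [12]. For $0\le s\le1$, the generating function $J\cdot q+s\,u(q,J)$ gives
$$p=J+s\,\partial_qu(q,J),\qquad \phi=q+s\,\partial_Ju(q,J). \tag{11}$$
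For $J\in\mathcal J$ this involves only the data of a single torus,
$$p=(1-s)J+s\,p_J(q),\qquad \phi=(1-s)q+s\,\phi_J(q). \tag{12}$$

On $\mathbb T^f\times\mathcal J$ we have
$$\partial\phi/\partial q=(\partial p/\partial J)^{\mathsf T}=(1-s)\mathbb 1+s\,\partial\phi_J/\partial q.$$
This matrix is invertible by the eigenvalue condition. Two different actions cannot give the same $p$ at the same $q$, since this would mean
$$(1-s)(J-J')+s\,[p_J(q)-p_{J'}(q)]=0.$$
Condition (a) excludes this for $0<s<1$, and the disjointness of the tori excludes it for $s=1$.

The map $(s,q,J)\mapsto(s,q,p)$ is therefore injective and locally invertible on the compact set $[0,1]\times\mathbb T^f\times\mathcal J$. Hence it is an embedding on $[0,1]\times\mathbb T^f\times U$ for some neighborhood $U$ of $\mathcal J$. Since $J$ is the mean of $p_J$, we can choose $U$ so that all momenta (11) lie in the interior of $\mathcal K$.

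For $J\in U$, the map $q\mapsto\phi$ is a local diffeomorphism of the torus homotopic to the identity. It is a covering of degree one, and thus a diffeomorphism. Consequently Eq. (11) defines canonical embeddings $(\phi,J)\mapsto(q,p)$ of $\mathbb T^f\times U$.

By the transformation rule for $s$-dependent generating functions, a point with fixed $(\phi,J)$ moves according to the Hamiltonian $-u(q,J)$, with $J$ expressed by $(s,q,p)$. Choose a smooth function $\zeta(J)$, compactly supported in $U$ and equal to one near $\mathcal J$, and set
$$X_s(q,p)=-\zeta(J)\,u(q,J). \tag{13}$$
Extended by zero, this is a smooth Hamiltonian supported in $\mathbb T^f\times\mathcal K$. Its flow $\Psi_s$ is globally defined and agrees with Eq. (11) near $\mathbb T^f\times\mathcal J$. There $\Psi_1$ is generated by $S$, which proves Theorem 1(a). ∎

#### 2. Family of canonical transformations

We next approximate $T$ by $N$ transformations with finitely many parameters. This works for the flow $\Psi_s$ of either case of Theorem 1. As in Ref. [8], a single step $(q,p)\mapsto(q',p')$ is given by
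$$q'=q+\partial_{p'}G(q,p'),\qquad p=p'+\partial_qG(q,p'). \tag{14}$$
We use the ansatz
$$G(q,p')=\chi(p')\sum_{\nu\in\mathbb Z^{2f},\,|\nu|\le R}a_\nu\,e_\nu(q,p'). \tag{15}$$
The smooth cutoff $\chi$ equals one on $\mathcal K$ and has compact support in $D$. The $e_\nu$ are the real orthonormal Fourier modes on the product of $\mathbb T^f$ with a cube that contains this support in its interior.

#### 3. Iterative improvement

Let $\langle\cdot\rangle$ denote the average over any probability distribution of points $z=(\phi,J)\in\mathbb T^f\times\mathcal J$, for example a finite sample. The total cost is
$$L=\big\langle|T_N\circ\dots\circ T_1(z)-T(z)|^2\big\rangle. \tag{16}$$
For $z=(\phi_0+\omega_Jt,J)$, the points $T(z)$ form a true orbit. Thus $L$ is the cost function of Ref. [8], written in the coordinates $(q,p)$ and with the initial phases fixed by the normalization of $\phi_J$.

Each step is now given its own target. Define
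$$x_n=(q_n,p_n)=\Psi_{n/N}(z).$$
In case (a) these points follow from Eq. (12), without any knowledge of $S$ or $X_s$. The coefficients of $T_n$ are chosen to minimize
$$L_n(a)=\big\langle|r_n|^2\big\rangle+\lambda\sum_\nu(1+|\nu|^2)^{f+3}a_\nu^2, \tag{17}$$
with the residual
$$r_n=\begin{pmatrix}q_n-q_{n-1}-\partial_{p'}G(q_{n-1},p_n)\\ p_{n-1}-p_n-\partial_qG(q_{n-1},p_n)\end{pmatrix}. \tag{18}$$
Because $G$ is evaluated at the mixed point $(q_{n-1},p_n)$, the function $L_n$ is exactly quadratic. Its unique minimum solves a positive definite linear system.

**Theorem 2.** *Under the assumptions of Theorem 1 there are constants $N_0$ and $C$, and for every $j\ge1$ a constant $R_j$, with the following property. Let $N\ge N_0$, $R\ge R_j$, and $\lambda=R^{-2j}$. Then each $T_n$ is a canonical diffeomorphism of $\mathbb T^f\times D$, their composition has Lipschitz constant at most $C$, and*
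$$L\le C\,R^{-2j}. \tag{19}$$
*The constants do not depend on the distribution of sample points.*

*Proof.* The exact step $\Psi_{n/N}\circ\Psi_{(n-1)/N}^{-1}$ differs from the identity by $O(1/N)$ in every $C^r$ norm. For large $N$ it has the form (14) with
$$G_n^*=(q'-q)\cdot p'-\int(p\cdot dq-X_s\,ds),$$
where $X_s$ generates $\Psi_s$ and the integral runs along the trajectory. This function vanishes for $p'\notin\mathcal K$, and its first derivatives are the displacements of the step. Hence $\|G_n^*\|_{C^r}\le C_r/N$ for every $r$. The residual (18) of $G_n^*$ is zero.

Insert the Fourier coefficients of $G_n^*$ with $|\nu|\le R$ into Eq. (15). Since $\chi G_n^*=G_n^*$, the result differs from $G_n^*$ in $C^1$ by at most $C_j'R^{-j-1}/N$. This is at most $\sqrt\lambda/N$ for $R\ge R_j:=C_j'$. The sum in Eq. (17) is at most $C/N^2$ for these coefficients. The minimum therefore satisfies $L_n\le C\lambda/N^2$, with $C$ independent of $j$, $R$, $N$, and the sample.

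Both terms of Eq. (17) obey this bound. The Cauchy–Schwarz inequality and the convergence of $\sum_{\nu\in\mathbb Z^{2f}}(1+|\nu|^2)^{-f-1}$ then give, for the minimizer $G_n$,
$$\langle|r_n|^2\rangle^{1/2}\le C\sqrt\lambda/N,\qquad \kappa:=\max_n\sup\|D^2G_n\|\le C/N. \tag{20}$$

Choose $N_0$ so that $\kappa\le1/3$. By Eq. (14), both $(q,p)$ and $(q',p')$ are obtained from $(q,p')$ by adding a map with Lipschitz constant at most $\kappa$. Thus $T_n$ is a diffeomorphism with Lipschitz constant at most
$$\frac{1+\kappa}{1-\kappa}\le1+3\kappa\le2.$$
It is the identity outside $\mathbb T^f\times\operatorname{supp}\chi$, so it preserves $\mathbb T^f\times D$.

The mixed point $(q_{n-1},p_n)$ determines a pair of points related exactly by $T_n$. They lie within $|r_n|$ of $x_{n-1}$ and $x_n$, respectively. Hence $|T_n(x_{n-1})-x_n|\le3|r_n|$. The root-mean-square error $\epsilon_n$ after $n$ steps thus satisfies
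$$\epsilon_n\le(1+3C/N)\,\epsilon_{n-1}+3C\sqrt\lambda/N,\qquad\epsilon_0=0.$$
This yields $\epsilon_N\le3Ce^{3C}\sqrt\lambda$, which is Eq. (19) after renaming the constant. The composition has Lipschitz constant at most $e^{3C}$. ∎

The number of steps need not grow with $R$. The Lipschitz bound also rules out overfitting: at an unsampled point of the family, the error exceeds that at the nearest sample point by at most a constant times their distance. Finally, since $h$ is smooth, the least-squares error of a polynomial fit to the energies or frequencies decays faster than any power of the degree.

## III. Application to 2D maps and billiards

### A. Regular islands

For $f=1$, condition (a) always holds. The difference $p_J-p_{J'}$ never vanishes, so it has the sign of its mean $J-J'$. Also, $\partial\phi_J/\partial q>0$. Appendix C shows that nested curves of arbitrary shape are graphs in suitable initial coordinates. Theorem 1 therefore gives the following result.

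**Corollary 1.** *Let $M$ be a smooth symplectic map defined on a planar disk containing a fixed point. Consider any family of invariant curves around this point on which $M$ is smoothly conjugate to rotations satisfying Eq. (3) with common constants. Assume that the conjugating embeddings form a compact set in the $C^\infty$ topology. Then there is a smooth $H_{\rm reg}$ on the plane, with one action-angle chart on the complement of the fixed point, whose time-one map agrees with $M$ to infinite order on every curve of the family. Theorem 2 applies to it.*

This covers the island of the standard map at any kicking strength for which such curves exist. The resonance chains and chaotic layers between the curves may have any width, and the frequency need not be monotone in the action. The volume argument of Sec. II applies to the positively oriented parametrizations of the curves. Hence one $H_{\rm reg}$ captures all smooth Diophantine curves in a compact part of the island, up to a set of arbitrarily small area.

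### B. Billiards

For a planar billiard, such as the cosine billiard of Ref. [8], we apply Corollary 1 to the return map at unit momentum. This map is smooth on an island whose trajectories avoid corners and tangencies.

The function $h$ also determines the second action of the flow. In the section coordinates, Eq. (1) holds with $W$ equal to the path length $\ell$ between returns. Passing to $(q,p)$ adds a term of the form $F\circ M-F$, which averages to zero along orbits. Averaging Eq. (7) along an orbit gives $h(J)=J\omega_J-\bar\ell$, where $\bar\ell$ is the mean path length.

Per return, an orbit accumulates on average the action $\bar\ell=\omega_JJ_1+2\pi J_2$, where $J_1=J$. By scaling, the tori of the family at momentum $|\boldsymbol p|$ therefore have the actions
$$(J_1,J_2)=|\boldsymbol p|\,\Big(J,\,-\frac{h(J)}{2\pi}\Big),\qquad J\in\mathcal J. \tag{21}$$

## IV. Application to two degrees of freedom

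For $f=2$, tori of different energies are not ordered, and nothing prevents collisions along the straight path (12). We prove Theorem 1(b) by a different construction. We set up one elliptic equation that is solved by all tori of the family. We then show that its solutions, one for each action, fill phase space without crossing.

### A. An elliptic equation for the tori

Let $S$ be the function from Lemma 1. The tori are disjoint and the $\phi_J$ are diffeomorphisms, so $(q,J)\mapsto(q,\partial_qS)$ is an embedding near $\mathbb T^2\times\mathcal J$. We can therefore choose a smooth function $g$ on phase space such that
$$e^{g(q,\partial_qS(q,J))}=\det\frac{\partial^2S}{\partial q\,\partial J} \tag{22}$$
for $J$ near $\mathcal J$. On each regular torus, $e^g$ is the invariant density. Set
$$A^0(q,p)=e^{kH+g}\,H_p. \tag{23}$$
For $g=0$, the equation $\operatorname{div}A^0(q,\nabla S)=0$ is Evans' approximation to the Hamilton–Jacobi equation [13], which becomes exact as $k\to\infty$. The weight $e^g$ will make it exact on the family at finite $k$.

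For a unit vector $\xi$,
$$\xi\cdot\frac{\partial A^0}{\partial p}\xi=e^{kH+g}\Big[k(\xi\cdot H_p)^2+(\xi\cdot H_p)(\xi\cdot g_p)+\xi\cdot H_{pp}\xi\Big]. \tag{24}$$
By condition (b) and compactness, the sum of the last two terms is positive wherever $|\xi\cdot H_p|$ is below some positive threshold. Elsewhere the first term dominates for large $k$. We fix $k$ so that expression (24) is positive on $\mathbb T^2\times\mathcal K$.

Next we extend this field to all momenta. Choose a convex body $\mathcal K_0$ with smooth, positively curved boundary that contains all $p_J(q)$ in its interior. Choose it, and $\delta>0$, so that its $3\delta$-neighborhood lies in $\mathcal K$. Let $\chi_0(p)$ be a smooth cutoff that equals one on the $2\delta$-neighborhood and vanishes outside the $3\delta$-neighborhood.

Let $\Gamma(p)$ be a sufficiently fine mollification of $\operatorname{dist}(p,\mathcal K_0)^2$. It is convex, has bounded Hessian, and vanishes near the momenta of the family. Its Hessian is uniformly positive outside the $2\delta$-neighborhood. For a large constant $\Lambda$, the field
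$$A=\chi_0A^0+\Lambda\nabla\Gamma \tag{25}$$
then has three properties:

1. Its first derivatives are bounded, and $\xi\cdot(\partial A/\partial p)\xi\ge c|\xi|^2$ everywhere, with $c>0$.
2. It equals $A^0$ near the tori.
3. It is independent of $q$ for $p\notin\mathcal K$.

The fields $A_s=(1-s)p+sA$, $0\le s\le 1$, share properties 1 and 3. For every $J\in\mathbb R^2$ we solve
$$\operatorname{div}_qA_s(q,\nabla S_s)=0,\qquad S_s=J\cdot q+u_s(q,J), \tag{26}$$
with $u_s$ periodic and of zero mean.

Property 1 gives a unique weak solution by the theory of strongly monotone operators. Difference quotients show that each $\partial u_s/\partial q_i$ solves a linear, uniformly elliptic equation in divergence form with bounded coefficients and data. The De Giorgi–Nash and Schauder estimates [14] then make $u_s$ smooth in $q$. The linearized operator is invertible on functions of zero mean, so the implicit function theorem gives smoothness in $(s,q,J)$. By uniqueness, $u_s=0$ for $s=0$ and for $J\notin\mathcal K$.

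### B. Phase-space representation

The dimension enters through the following known property of planar elliptic equations, which underlies the univalence theorems of Alessandrini and Nesi [15]. We recall its short proof in the smooth case.

**Lemma 2.** *Let $B(q)$ be a smooth matrix on $\mathbb T^2$ with positive definite symmetric part. If $w=\xi\cdot q+(\text{periodic})$, with $\xi\ne0$, solves $\operatorname{div}(B\nabla w)=0$, then $\nabla w$ vanishes nowhere.*

*Proof.* By the theorem of Hartman and Wintner [16], the critical points of a nonconstant solution are isolated. Near each one, $\nabla w$ is asymptotic to the gradient of a homogeneous polynomial of degree $n\ge2$ which is harmonic after a linear change of variables. Its index is therefore $1-n<0$. But $\nabla w$ is a vector field on the torus, so the indices sum to zero. Hence there is no critical point. ∎

We apply this lemma twice. First, for $J\neq J'$ the difference $w=S_s(\cdot,J)-S_s(\cdot,J')$ solves such an equation, with $B$ the average of $\partial A_s/\partial p$ along the segment joining the two gradients. Thus the graphs with actions $J$ and $J'$ are disjoint. Second, differentiating Eq. (26) shows that $w=\xi\cdot\partial_JS_s$ solves such an equation with $B=\partial A_s/\partial p$. Thus
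$$\det\frac{\partial^2S_s}{\partial q\,\partial J}\ne0\quad\text{everywhere}. \tag{27}$$

For each $q$, the map $J\mapsto\partial_qS_s$ is therefore an injective local diffeomorphism of $\mathbb R^2$. It is the identity outside $\mathcal K$, so its image is open and closed, and it is onto. For each $J$, the map $q\mapsto\partial_JS_s$ is a covering of degree one. Hence $S_s$ generates a global canonical transformation $\Psi_s$, with $\Psi_0$ the identity. This path is the flow of $X_s=-\partial_su_s$, expressed in $(q,p)$, which vanishes for $p\notin\mathcal K$.

### C. Agreement on the tori

It remains to show that $S_1-S$ is flat. For $J$ near $\mathcal J$, let $v=H_p(q,\partial_qS)$, and let $Y$ be the Jacobian matrix of $q\mapsto\partial_JS$. Differentiating Eq. (8) with respect to $J$ gives $Yv=\nabla h+\partial_Je$. Equations (22) and (23) then yield
$$A(q,\partial_qS)=\exp\!\big[k(h+e)\big]\,(\operatorname{adj}Y)\,(\nabla h+\partial_Je), \tag{28}$$
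where $\operatorname{adj}Y=(\det Y)Y^{-1}$.

The columns of the adjugate of a Jacobian matrix are divergence-free, and $h$ does not depend on $q$. Since $e$ is flat, the residual $\rho=\operatorname{div}_qA(q,\partial_qS)$ is flat as well.

Put $w=S_1-S$, which is periodic with zero mean. Property 1, Eq. (26), and integration by parts give
$$c\int|\nabla w|^2dq\le\int\big[A(q,\nabla S_1)-A(q,\nabla S)\big]\cdot\nabla w\,dq=\int\rho\,w\,dq. \tag{29}$$
By the Poincaré inequality, $\|w(\cdot,J)\|_{L^2}\le C\|\rho(\cdot,J)\|_{L^2}$. This vanishes faster than any power of $\operatorname{dist}(J,\mathcal J)$. Since $w$ is smooth, all its Taylor coefficients in $J$ vanish on $\mathcal J$, identically in $q$. Thus $w$ is flat, and by Sec. II A this proves Theorem 1(b). ∎

Together with the volume argument of Sec. II we obtain:

**Corollary 2.** *Let $H=\tfrac12|p|^2+V(q)$, with any smooth potential $V$ on $\mathbb T^2$. For every bounded energy range and every $\varepsilon>0$ there is an integrable $H_{\rm reg}$, given by a single global generating function, which agrees with $H$ to infinite order on all regular tori in that range, apart from a set of volume less than $\varepsilon$.*

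## V. Scope of the method

### A. An obstruction in high dimensions

Condition (a) cannot simply be dropped, and part (b) does not extend to all $f$. To show this we use two results from topology, neither of which is needed elsewhere in the paper.

- For $f\ge6$ there is a diffeomorphism $\psi$ of $\mathbb T^f$ that is homotopic to the identity but not isotopic to it, even through homeomorphisms [17].
- For $f\ge6$, if a loop of exact Lagrangian tori in $T^*\mathbb T^f$ starts and ends at the zero section, then the reparametrization it induces is isotopic to the identity through homeomorphisms. This is Corollary 1.10 of the preprint by Courte and Porcelli [18].

**Proposition.** *For every $f\ge6$ there is a Hamiltonian on $\mathbb T^f\times\mathbb R^f$, with $H_{pp}$ positive definite, that has two regular tori with the following property. No action-angle chart over a connected set of actions reproduces both tori with their angles $\phi_J$, even up to a sufficiently small $C^1$ error.*

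*Proof.* Let $H_1=|p|^2$ and $H_2=|D\psi(q)^{-\mathsf T}p|^2$. Choose $\Lambda\ge2$ with $\Lambda H_2\ge2H_1$, and set
$$H=m\big(H_1,\Lambda(H_2-1)\big).$$
Here $m$ is a symmetric mollification of the maximum, equal to it where the arguments differ by more than one. It is convex, and its partial derivatives are nonnegative with sum one. Hence $H_{pp}$ is positive definite.

For small $|p|$ we have $H=H_1$, with regular tori $p=J$ and angle $\phi=q$. For large $|p|$ we have $H=\Lambda(H_2-1)$, with regular tori $p=D\psi^{\mathsf T}J$ and angle $\phi=\psi(q)$, up to a constant. Take one torus of each kind.

Suppose that a chart contains close $C^1$ approximations of both. A path of actions then joins these by Lagrangian embeddings of $\mathbb T^f$. Shift the momentum of each embedding by its action, so that all become exact. The two ends are graphs of gradients, and we scale these gradients to zero. The result is a loop of exact Lagrangian tori whose reparametrization is isotopic to $\psi^{-1}$. This contradicts the two results above. ∎

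Thus no method can deliver arbitrarily accurate global action-angle variables, in the $C^1$ sense, for all strongly perturbed systems in all dimensions.

### B. Comparison to other methods

References [3–6] prove the existence of the tori together with their interpolation, and they require a small perturbation. Here the tori are the input, as in Ref. [8], and the size of the perturbation plays no role.

The chain of transformations (14) and the cost (16) are taken from Ref. [8]. There every step aims at the final tori, using a linearized cost and damping. Here intermediate targets and the penalty in Eq. (17) lead to guaranteed invertibility and convergence. Fitting a generating function in mixed variables is an established technique for short-time flow maps [19]. Unlike Ref. [9], we interpolate through resonance chains and do not model them.

Deriving Whitney smoothness from formal series and local uniqueness, as in Lemma 1, follows an idea used by Calleja, Celletti, and de la Llave [20]. Section IV combines Evans' equation [13] with planar univalence [15]. Work on that equation, including the recent Ref. [21], centers on the limit $k\to\infty$. The new ingredient here is the weight (22), which makes an entire Cantor family of tori exact solutions of one uniformly elliptic equation.

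In symplectic topology, Côté and Dimitroglou Rizell [22] straighten one weakly exact rational Lagrangian torus in $T^*\mathbb T^2$ in the complement of the zero section. They assume neither a graph property nor any dynamics. Theorem 1(b) assumes both, and it straightens infinitely many tori at once, together with the motion on them.

## VI. Summary and outlook

We have shown that a regular family of tori of a strongly perturbed system can be embedded exactly in an integrable system with a single action-angle chart. This holds for all islands of 2D maps, for graph-like tori of convex Hamiltonians with two degrees of freedom, and in every dimension under condition (a). A fixed number of linear fits approximates the transformation to any prescribed algebraic order.

The results have limits. The Hamiltonian $H_{\rm reg}$ is smooth but in general not analytic. The constants are not explicit and may be large for tori close to breakup. Deep inside the gaps and in the chaotic sea, $H_{\rm reg}$ is not unique, and we claim no accuracy there. Which continuation is best for tunneling rates is a separate question.

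It remains open whether condition (a) can be dropped for nonconvex flows with $f=2$, for 4D maps, or for convex flows with $f=3,4,5$.

## Appendix A: Algorithmic overview

1. Choose initial action-angle coordinates in which the tori are graphs.
2. For the sampled tori, determine $J$, $\omega_J$, $p_J$, and $\phi_J$, with $\phi_J(q)-q$ of zero mean.
3. Fit $h(J)$ to the frequencies and, for flows, the energies.
4. Compute the points $x_n$ at $s=n/N$, from Eq. (12) in case (a) or from the solutions of Eq. (26) in case (b).
5. Minimize Eq. (17) for $n=1,\dots,N$. These linear problems are independent of each other.
6. Use $T_N\circ\dots\circ T_1$ in place of $T$ in Eq. (6).

## Appendix B: Proof of Lemma 1

We write $S_J=J\cdot q+u_J$, and $\|\cdot\|_r$ for the $C^r$ norm on $\mathbb T^f$. All constants are uniform over the family. The function $\mathcal H[S_J]$ is constant. For flows this follows from the density of orbits. For maps its differential is $[\nabla S_J(Q)-P]\cdot dQ$, which vanishes by invariance.

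**Linearization.** For $w=\xi\cdot q+(\text{periodic})$, the derivative of Eq. (7) is
$$D\mathcal H[S]w=\begin{cases}H_p\cdot\nabla w&\text{for flows},\\ w(Q)-w(q)+[\nabla S(Q)-P]\cdot\dfrac{\partial Q}{\partial p}\nabla w&\text{for maps},\end{cases} \tag{B1}$$
where Eq. (1) was used. Put $\mathcal D_J=D\mathcal H[S_J]$. In the angle $\phi_J$, this operator is $\omega_J\cdot\partial_\phi$ for flows and $w\mapsto w(\phi+\omega_J)-w(\phi)$ for maps.

By Fourier expansion and Eq. (3), for every smooth periodic $\eta$ there are a unique periodic $w$ of zero mean and a unique constant $b$ with $\mathcal D_Jw=\eta+b$. They satisfy
$$\|w\|_{r+1}+|b|\le C_r\|\eta\|_{r+\sigma}, \tag{B2}$$
with an integer $\sigma$ that depends only on $f$ and $\tau$.

Let $\nabla S'$ be uniformly close to $p_J$ and range over a set that is bounded in every $C^r$ norm. The mean value theorem applied to Eq. (B1) gives
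$$\|(D\mathcal H[S']-\mathcal D_J)w\|_r\le C_r\|\nabla(S'-S_J)\|_r\,\|\nabla w\|_r.$$
For maps, one writes the change of $w(Q)$ as an integral of $\nabla w$ along the change of $Q$, and uses that the bracket in Eq. (B1) vanishes at $S_J$. Integrating along the segment between two such functions $S'$ and $S''$, we obtain
$$\mathcal H[S'']-\mathcal H[S']=\mathcal D_J(S''-S')+\mathcal R, \tag{B3}$$
where
$$\|\mathcal R\|_r\le C_r\big(\|\nabla(S'-S_J)\|_r+\|\nabla(S''-S_J)\|_r\big)\,\|\nabla(S''-S')\|_r.$$

**Lipschitz dependence.** Let $J,J'\in\mathcal J$ have small distance $d=|J'-J|$, and put $y=p_{J'}-p_J$. Apply Eq. (B3) with $S'=S_J$ and $S''=S_{J'}$. Its left side is constant, and $\mathcal D_J[(J'-J)\cdot q]=O(d)$ in every norm. Equation (B2) and the interpolation inequality $\|y\|_r^2\le C_r\|y\|_0\|y\|_{2r}$ give
$$\|y\|_r\le C_r\big(d+\|y\|_0\|y\|_{2r+2\sigma}\big).$$
By uniform continuity, $\|y\|_{2\sigma}\to0$ as $d\to0$. For $r=0$ the last term can therefore be absorbed, so $\|y\|_0\le Cd$. The uniform bounds on the higher norms then give
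$$\|p_{J'}-p_J\|_r\le C_r\,d\qquad\text{for every }r. \tag{B4}$$

**Formal series.** For $J\in\mathcal J$ and a variable action $I$, consider the polynomials
$$S^m_J(q,I)=I\cdot q+\sum_{|\alpha|\le m}u_{\alpha,J}(q)(I-J)^\alpha,\qquad h_J^m(I)=\sum_{|\alpha|\le m}h_{\alpha,J}(I-J)^\alpha,$$
with $u_{0,J}=u_J$ and $h_{0,J}=\mathcal H[S_J]$. At order $\alpha\ne0$, the Hamilton–Jacobi equation reads $\mathcal D_Ju_{\alpha,J}=\eta_\alpha+h_{\alpha,J}$, where $\eta_\alpha$ depends only on lower orders.

Equation (B2) determines these coefficients recursively, with $u_{\alpha,J}$ of zero mean. They are independent of $m$ and uniformly bounded in every norm. Taylor's theorem gives, for $I$ near $J$,
$$\|\mathcal H[S_J^m(\cdot,I)]-h_J^m(I)\|_r\le C_{r,m}|I-J|^{m+1}. \tag{B5}$$

**Compatibility.** For $|I-J|\le d$, put
$$w=S_{J'}^m(\cdot,I)-S_J^m(\cdot,I),\qquad b=h^m_{J'}(I)-h_J^m(I).$$
The function $w$ is periodic with zero mean. By Eq. (B4), the gradients of both polynomials are within $O(d)$ of $p_J$ in every norm. Equations (B2), (B3), and (B5) thus imply
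$$\|w\|_{r+1}+|b|\le C_{r,m}\big(d^{m+1}+d\,\|w\|_{r+1+\sigma}\big).$$
Applying this inequality $m+1$ times, and using that all norms of $w$ are bounded, gives $\|w\|_r+|b|\le C_{r,m}d^{m+1}$.

Both $w$ and $b$ are polynomials of degree at most $m$ in $I$, and this bound holds on a ball of radius $d$. Rescaling the ball to unit size gives, at $I=J$,
$$\|\partial_I^\alpha w\|_r+|\partial_I^\alpha b|\le C_{r,m}\,d^{\,m+1-|\alpha|},\qquad|\alpha|\le m. \tag{B6}$$

**Extension.** Whitney's theorem [23] states that prescribed derivatives of all orders on a closed set belong to a smooth function, provided that they satisfy the Taylor remainder estimates locally uniformly. Equation (B6) supplies these estimates for $\alpha!\,h_{\alpha,J}$ on $\mathcal J$. Together with Taylor's formula in $q$, it also supplies them for $\alpha!\,\partial_q^\beta u_{\alpha,J}(q)$ on $\mathbb R^f\times\mathcal J$.

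Let $h$ and $u$ be the resulting extensions. We make $u$ periodic with a partition of unity made of lattice translates, and subtract its mean. Neither operation changes the prescribed derivatives. By Eq. (B5), $e$ is flat.

The first identity in Eq. (9) holds by construction. At first order, $\mathcal D_J(\partial_JS)=\nabla h$, whereas $\mathcal D_J\phi_J=\omega_J$. The difference $\partial_JS-\phi_J$ is periodic with zero mean, so Eq. (B2) with $\eta=0$ gives the other two identities. ∎

## Appendix C: Initial coordinates for nested curves

The curves in Corollary 1 are nested, and they depend continuously on the enclosed area. By compactness there is a $d_0>0$ with the following property. All curves whose areas are within $d_0$ of that of a given curve are graphs over it, transverse to its normal segments.

Choose finitely many curves, including the innermost and the outermost, such that consecutive ones either differ in area by at most $d_0$ or have no curve of the family between them. Add a small and a large circle around the fixed point. Each region between consecutive curves is a smooth annulus, which we fill with arcs joining its two boundaries transversally. If the annulus contains further curves of the family, we use the normal segments. Inside the small circle and outside the large one we use radial lines.

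In a thin collar of each dividing curve, we join the two outward tangent fields by a convex combination. This preserves transversality. The result is a smooth family of rays from the fixed point to infinity, each crossing every curve once and transversally.

Label the rays by their polar angle $q$ near the fixed point, with suitable orientation, and let $t>0$ be a parameter along them. The area form is $a(q,t)\,dt\wedge dq$ with $a>0$. Set
$$p=\int_0^ta(q,t')\,dt'.$$
Then $(q,p)\in\mathbb T\times(0,\infty)$ are canonical coordinates on the punctured plane. They reduce to symplectic polar coordinates near the fixed point, and all curves of the family are graphs in them.

The map $M$ preserves orientation and the fixed point, so $Q-q$ is periodic. The closed form $P\,dQ-p\,dq$ has zero integral around an invariant curve, so Eq. (1) holds.

## References

[1] A. J. Lichtenberg and M. A. Lieberman, *Regular and Chaotic Dynamics* (Springer, 1992).

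[2] A. Bäcker, R. Ketzmerick, and S. Löck, Phys. Rev. E **82**, 056208 (2010); N. Mertig et al., Phys. Rev. E **94**, 062220 (2016).

[3] J. Pöschel, Commun. Pure Appl. Math. **35**, 653 (1982).

[4] L. Chierchia and G. Gallavotti, Nuovo Cimento B **67**, 277 (1982).

[5] V. F. Lazutkin, *KAM Theory and Semiclassical Approximations to Eigenfunctions* (Springer, 1993).

[6] H. Broer, R. Cushman, F. Fassò, and F. Takens, Ergodic Theory Dynam. Systems **27**, 725 (2007).

[7] M. Kaasalainen and J. Binney, Phys. Rev. Lett. **73**, 2377 (1994).

[8] C. Löbner, S. Löck, A. Bäcker, and R. Ketzmerick, Phys. Rev. E **88**, 062901 (2013), arXiv:1308.1561.

[9] J. Kullig, C. Löbner, N. Mertig, A. Bäcker, and R. Ketzmerick, Phys. Rev. E **90**, 052906 (2014), arXiv:1407.2513.

[10] L. He and Y. Hao, arXiv:2610.05635.

[11] A. S. Kechris, *Classical Descriptive Set Theory* (Springer, 1995), Theorems 15.1 and 17.11.

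[12] J. Moser, Trans. Amer. Math. Soc. **120**, 286 (1965).

[13] L. C. Evans, Calc. Var. Partial Differential Equations **17**, 159 (2003).

[14] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 1983), Chaps. 6 and 8.

[15] G. Alessandrini and V. Nesi, Arch. Ration. Mech. Anal. **158**, 155 (2001); Ann. Acad. Sci. Fenn. Math. **34**, 47 (2009).

[16] P. Hartman and A. Wintner, Amer. J. Math. **75**, 449 (1953).

[17] A. Hatcher, Proc. Sympos. Pure Math. **32**, Part 1, 3 (1978), Theorem 4.1; W. C. Hsiang and R. W. Sharpe, Pacific J. Math. **67**, 401 (1976), Theorem 2.5.

[18] S. Courte and N. Porcelli, arXiv:2506.06110.

[19] R. Chen and M. Tao, *Data-driven prediction of general Hamiltonian dynamics via learning exactly-symplectic maps*, ICML (2021); R. Herkert, T. Ehring, and B. Haasdonk, arXiv:2601.18364.

[20] R. C. Calleja, A. Celletti, and R. de la Llave, Nonlinearity **30**, 3151 (2017), arXiv:1506.00057.

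[21] H. V. Tran and Y. Yu, arXiv:2609.01557.

[22] L. Côté and G. Dimitroglou Rizell, arXiv:1909.04753.

[23] H. Whitney, Trans. Amer. Math. Soc. **36**, 63 (1934).
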